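\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcounter{remarkcount}
\newenvironment{remarks}
 {\par\medskip\noindent\textbf{Remarks.}\begin{enumerate}\setcounter{enumi}{\value{remarkcount}}}
 {\setcounter{remarkcount}{\value{enumi}}\end{enumerate}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Derivation of Mean-field Dynamics for Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

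\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Petrat's theorems on the approximation of the
$N$-fermion Schr\"odinger dynamics by the fermionic Hartree dynamics, for
general free Hamiltonians and pair interactions. The proof rests on one static
estimate for the mean-square fluctuation of the potential around the
mean-field. This estimate follows from the Pauli principle and the
Cauchy--Schwarz inequality. The resulting constants are smaller than the
original ones, and two of the five hypotheses of the general theorem turn out
to be unnecessary.
\end{abstract}

\part{Background and Main Results}

\section{Introduction}

A mean-field equation replaces the potential that many particles generate by
its average. To derive such an equation, one has to show that the error made by
this replacement stays small during the time evolution. We do this for $N\geq2$
fermions. Their wave function lies in the antisymmetric subspace $\cH$ of
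$L^2(\R^{3N})$ and evolves by
\begin{equation}\label{schr}
\psi^t=e^{-itH}\psi^0,\qquad H=\sum_{j=1}^N H^0_j+\sum_{i<j}v(x_i-x_j).
\end{equation}
Here $H^0$ is any self-adjoint operator on $L^2(\R^3)$, and $v=v^{(N)}$ is real
and even. Both may depend on $N$. We compare $\psi^t$ with the antisymmetrized
product of orthonormal solutions to the fermionic Hartree equations
\begin{equation}\label{hartree}
i\partial_t\varphi_j^t=(H^0+V^t)\varphi_j^t,\qquad
V^t=v\star\rho^t,\qquad \rho^t=\sum_{j=1}^N|\varphi_j^t|^2 .
\end{equation}

The main result of Petrat's thesis \cite[Theorems 3.5 and 3.7]{petrat} says
that the two stay close as long as certain convolutions of $|v|$ and $v^2$ with
$\rho^t$ are small. Our purpose is to give a simpler proof of these two
theorems in their full generality. We also deduce their application to
interactions $|x|^{-s}$ \cite[Theorem 3.9]{petrat}. No result of \cite{petrat}
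is used in the proofs.

\medskip
\noindent\textbf{Structure of the article.}
Section~\ref{sec:background} describes earlier work and the idea behind the
proof. Section~\ref{sec:results} states the results and compares them with
those of \cite{petrat}. The main theorems are proved in
Sections~\ref{sec:notation} and~\ref{sec:proof}, and the application in
Section~\ref{sec:application}. Appendix~\ref{sec:appendix} contains the routine
passage from bounded to unbounded $v$.

\section{Mean-field Dynamics of Fermions}\label{sec:background}

\subsection{Literature}

The counting method was introduced for bosons by Pickl \cite{pickl} and carried
over to fermions in \cite{petrat} and by Petrat and Pickl \cite{pp}. In these
works the time derivative of the counting functional is split into three
terms, and each term has its own estimate. In \cite{petrat}, the hardest of
them is treated by splitting $v$ into positive and negative parts,
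diagonalizing a position-dependent $N\times N$ matrix, and dividing its
eigenvalues into a near and a far part. Nonlinear weights require, in addition,
a calculus of shifted weight operators and their square roots.

Bach, Breteaux, Petrat, Pickl and Tzaneteas \cite{bbppt} kept the three terms
and treated the hardest one by the Fefferman--de la Llave decomposition. In
this way they reached the Coulomb potential without cutoff. For later uses of
the method see \cite{petrat2,hmp}.

A different approach is due to Benedikter, Porta and Schlein \cite{bps}; see
also \cite{bd}. It uses a particle-hole transformation on Fock space and the
Fourier decomposition of $v$, and it is aimed at the semiclassical scaling. We
do not consider that scaling here.

\subsection{Fluctuations}\label{sec:fluct}

At a point $x\in\R^3$, the potential generated by the particles differs from
the mean-field by
\begin{equation}\label{F}
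F_x=\sum_{j=1}^N v(x-x_j)-V(x).
\end{equation}
Petrat computes the variance of $F_x$ in an antisymmetrized product as a
heuristic motivation \cite[Section 2.4]{petrat}. He suggests looking for
estimates that follow this picture more closely \cite[Section 3.6]{petrat}. Our
proof is of that kind. We bound $\int\rho(x)\norm{F_x\psi}^2dx$ for an
\emph{arbitrary} $\psi\in\cH$, and we show that this one quantity controls the
growth of the counting functional.

The ingredients have precedents. For bosons, Ben Porat and Golse \cite{bg}
write the derivative of the counting functional in terms of the difference
between the empirical and the mean-field distribution, in Fourier variables.
The splitting of a one-body operator into particle, hole and pair blocks is
familiar from \cite{bach,gs,bps}, and the positivity of the hole block also
underlies the diagonalization in \cite{petrat}. Estimating a pair creation
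operator through its commutator with its adjoint is a standard device.
Inequality~\eqref{kadison} below is a special case of Kadison's inequality
\cite{kadison}.

What we add is the reduction to $F_x$ through the identity \eqref{identity},
and the observation that Kadison's inequality treats particles and holes at
once, for any $v$. This removes the diagonalization and every decomposition of
the potential. Divided differences of the weight replace the shifted weight
operators.

\section{Mathematical Results}\label{sec:results}

\subsection{The Counting Functional}

For a one-particle operator $S$, we write $S_j$ for its action on the variable
$x_j$, and we set $\Gamma(S)=\sum_{j=1}^N S_j$.

\begin{definition}
Given orthonormal $\varphi_1,\dots,\varphi_N$, let $p$ be the orthogonal
projector onto their span, $q=1-p$, and $\cN=\Gamma(q)$. For a normalized
$\psi\in\cH$ and a real function $f$ on $\{0,\dots,N\}$, the counting
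functional is
\[
\alpha_f=\scp{\psi}{f(\cN)\psi}.
\]
We use the weights $n(k)=k/N$ and $m^{(\gamma)}(k)=\min\{k/N^\gamma,1\}$, where
$0<\gamma\leq1$.
\end{definition}

This is the functional of \cite[Definition 3.1]{petrat}, because the projectors
$P_{N,k}$ used there are the spectral projectors of $\cN$. It vanishes if
$\psi$ is the antisymmetrized product of the $\varphi_j$. We write
$\alpha_f(t)$ for its value at $\psi^t,\varphi_1^t,\dots,\varphi_N^t$.

\subsection{Main Theorems for General $v$}

Let $0<T\leq\infty$. Throughout, $\psi^0\in\cH$ is normalized, $\psi^t$ is
given by \eqref{schr}, and the $\varphi_j^t$ solve \eqref{hartree} on $[0,T)$
with orthonormal initial data. Mild solutions suffice; that is,
$e^{itH^0}\varphi^t_j$ is locally absolutely continuous in $L^2$ with
derivative $-ie^{itH^0}V^t\varphi_j^t$. As in \cite{petrat}, $H$ is assumed to
be self-adjoint. It may be the operator sum, its closure, or the usual form sum
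(see Appendix~\ref{sec:appendix}). The functions $D,D_0,D_1,D_2$ below are
positive and measurable.

\begin{theorem}\label{thm:n}
Suppose that $\sup_x(v^2\star\rho^t)(x)\leq D(t)N^{-1}$ for all $t\in[0,T)$.
Then, with $C(t)=9\sqrt{D(t)}$,
\begin{equation}\label{result-n}
\alpha_n(t)\leq e^{\int_0^tC(\tau)d\tau}\,\alpha_n(0)
+\Big(e^{\int_0^tC(\tau)d\tau}-1\Big)N^{-1}.
\end{equation}
\end{theorem}

The weight $m^{(\gamma)}$ allows for weaker conditions.

\begin{assumption}\label{ass}
There are $0<\gamma\leq1$ and $\delta_2<\gamma$ such that, for all $t\in[0,T)$,
\begin{align}
\sup_x\,(|v|\star\rho^t)(x)&\leq D_0(t),\label{A0}\\
\sup_x\,(v^2\star\rho^t)(x)&\leq D_1(t)N^{-\gamma},\label{A1}\\
\int(v^2\star\rho^t)(x)\,\rho^t(x)\,dx&\leq D_2(t)N^{\delta_2}.\label{A2}
\end{align}
\end{assumption}

\begin{theorem}\label{thm:m}
Suppose that Assumption~\ref{ass} holds. Then, with $\delta=\gamma-\delta_2$
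and $C(t)=16D_0(t)+32\sqrt{D_1(t)}+8\sqrt{D_2(t)}$,
\begin{equation}\label{result-m}
\alpha_{m^{(\gamma)}}(t)\leq e^{\int_0^tC(\tau)d\tau}\,\alpha_{m^{(\gamma)}}(0)
+\Big(e^{\int_0^tC(\tau)d\tau}-1\Big)N^{-\delta}.
\end{equation}
\end{theorem}

\begin{remarks}
\item Theorem~\ref{thm:n} is \cite[Theorem 3.5]{petrat} with $9$ in place of
$24$.

\item Theorem~\ref{thm:m} contains \cite[Theorem 3.7]{petrat}. That theorem
assumes \eqref{A0}--\eqref{A2} and two further conditions, on $v$ inside and
outside a set $\Omega_N$, with exponents $\delta_3,\delta_4\geq0$. It concludes
\eqref{result-m} with the rate
$\delta'=\min\{\gamma-\delta_2,\gamma+\delta_3/2,\gamma+\delta_4\}$ and with a
constant
\[
C'\geq12\max\big\{\sqrt{12}\,D_0,\ \sqrt{12}\,D_2/D_0,\ 8\sqrt{D_1}\big\}.
\]
Clearly $\delta\geq\delta'$. Since $\sqrt{D_2}\leq\max\{D_0,D_2/D_0\}$ and
$12\sqrt{12}>41$, we also have $C\leq(\frac{24}{41}+\frac13)C'<C'$.
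\end{remarks}

\subsection{Results for $-\Delta$ and Interactions $|x|^{-s}$}

\begin{theorem}\label{thm:s}
Let $H^0=-\Delta+w^{(N)}$ and $v=N^{-1+s/3}U$, where $0<s<\frac65$ and
$|U(x)|\leq|x|^{-s}$. Suppose that
$\sum_j\norm{\nabla\varphi_j^t}^2\leq AN$ for all $t\in[0,T)$.
\begin{enumerate}[(a)]
\item If $s<\frac35$, then \eqref{result-n} holds with $C=c_sA^{s/2}$, where
$c_s$ depends only on $s$.
\item If $U(x)^2\leq B(1+|x|^{-2})$, then \eqref{result-m} holds for every
$0<\gamma\leq1-\frac{2s}3$, with $\delta=\gamma$ and a constant $C$ that
depends only on $s,A,B$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\item The three cases of \cite[Theorem 3.9]{petrat} follow from (a), from (b)
with bounded $U$, and from (b) with $s=1$, respectively.

\item Part (b) also covers the Coulomb potential without cutoff, with
$\gamma=\frac13$. For the Hartree--Fock dynamics this case is due to
\cite{bbppt}. Here it needs no separate argument.
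\end{remarks}

\subsection{Outline of the Proof}

Let
\begin{equation}\label{W1}
W_1=\sum_{j=2}^Nv(x_1-x_j)-V(x_1)
\end{equation}
be the fluctuation of the potential felt by the first particle. The derivative
of $\alpha_n$ equals $2\Im\scp{q_1\psi}{W_1p_1\psi}$, and for other weights it
is a combination of such expressions (Lemma~\ref{lem:derivative}). We do not
split this scalar product further, but estimate $\norm{W_1p_1\psi}$.

Up to one summand, $W_1$ is the function $F_x$ at $x=x_1$. For fixed $x$, this
function is symmetric in all $N$ variables. Hence $F_x\psi$ is antisymmetric,
and the Pauli principle turns the projector $p_1$ into the weight $\rho(x)/N$
(Lemma~\ref{lem:W}). What remains is the mean-square fluctuation of
Section~\ref{sec:fluct}, which is bounded in Lemma~\ref{lem:fluct}. Gronwall's
argument completes the proof.

\part{Proof of Main Results}

\section{Notation and Preliminaries}\label{sec:notation}

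We suppress the time variable where possible and write $Y=(x_2,\dots,x_N)$. For
$\phi\in\cH$, we denote by $\phi_k$ its component in the eigenspace
$\{\cN=k\}$, $k=0,\dots,N$. By antisymmetry,
$N\norm{q_1\phi}^2=\norm{\cN^{1/2}\phi}^2$. The kernel
$p(x,y)=\sum_j\varphi_j(x)\overline{\varphi_j(y)}$ satisfies
\begin{equation}\label{kernel}
\int|p(x,y)|^2dy=\rho(x),\qquad |p(x,y)|^2\leq\rho(x)\rho(y).
\end{equation}

Let $K$ be the integral operator with kernel
$\sqrt{\rho(x)}\,|v(x-y)|\sqrt{\rho(y)}$. The interaction enters our estimates
through the three numbers
\[
a=\sup_x\,(v^2\star\rho)(x)^{1/2},\qquad
b=\Big(\int(v^2\star\rho)\,\rho\Big)^{1/2},\qquad
\kappa=\norm{K}_{\mathrm{op}}.
\]
They obey
\begin{equation}\label{abk}
\kappa\leq b\leq\sqrt N\,a,\qquad \kappa\leq\sup_x\,(|v|\star\rho)(x).
\end{equation}
Indeed, $b$ is the Hilbert--Schmidt norm of $K$, and $\int\rho=N$. For the last
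bound, insert
$2\sqrt{\rho(x)\rho(y)}\,|u(x)u(y)|\leq\rho(y)|u(x)|^2+\rho(x)|u(y)|^2$ into
$\scp{u}{Ku}$.

We use the Pauli principle in the following well-known form.

\begin{lemma}\label{lem:pauli}
If $S\geq0$ is of trace class, then $\Gamma(S)\leq\tr S$ on $\cH$. In
particular, for $g\in L^2(\R^3)$ and $\phi\in\cH$,
\begin{equation}\label{pauli}
N\int\Big|\int g(y)\phi(y,Y)\,dy\Big|^2dY\leq\norm g^2\norm\phi^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $e$ be a projector of rank one and $i\neq j$. Then $e_ie_j\phi$ is both
symmetric and antisymmetric in $x_i,x_j$, so it vanishes. Hence
$\Gamma(e)^2=\Gamma(e)$ on $\cH$, and $\Gamma(e)\leq1$. The first claim now
follows from the spectral decomposition of $S$. The second is the case
$S=|\bar g\rangle\langle\bar g|$.
\end{proof}

\section{Proof of Theorems for General $v$}\label{sec:proof}

In the proofs of Lemmas~\ref{lem:derivative}--\ref{lem:W} we take $v$ to be
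bounded. No estimate involves $\norm v_\infty$, and Appendix~\ref{sec:appendix}
extends Lemmas~\ref{lem:derivative} and~\ref{lem:W} to unbounded $v$ by
truncation.

\subsection{The Time Derivative of $\alpha_f(t)$}

For $k\neq l$, let $f[k,l]=(f(k)-f(l))/(k-l)$.

\begin{lemma}\label{lem:derivative}
On any compact time interval on which $a$ has an integrable bound, $\alpha_f$
is absolutely continuous, and almost everywhere
\begin{align}
\partial_t\alpha_n&=2\Im\scp{q_1\psi}{W_1p_1\psi},\label{dn}\\
\partial_t\alpha_f&=2N\sum_{1\leq|k-l|\leq2}f[k,l]\,
\Im\scp{q_1\psi_l}{W_1p_1\psi_k}.\label{df}
\end{align}
\end{lemma}

\begin{proof}
In the interaction picture with respect to $\sum_jH_j^0$, the wave function
evolves with the generator $\sum_{i<j}v(x_i-x_j)$, and the orbitals evolve with
the generator $V$. In that picture $i\partial_t\cN=[\Gamma(V),\cN]$. The same
equation holds for $f(\cN)$, which is a polynomial in $\cN$. Therefore
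\[
\partial_t\alpha_f=i\scp{\psi}{[W,f(\cN)]\psi},\qquad
W=\sum_{i<j}v(x_i-x_j)-\Gamma(V).
\]
The part of $W$ that depends on $x_1$ is $W_1$, so
$[W,q_1]=p_1W_1q_1-q_1W_1p_1$. For $\chi,\phi\in\cH$ this gives
\begin{equation}\label{comm}
\scp{\chi}{[W,\cN]\phi}
=N\,\overline{\scp{q_1\phi}{W_1p_1\chi}}-N\scp{q_1\chi}{W_1p_1\phi},
\end{equation}
and \eqref{dn} follows. For general $f$ and $k\neq l$,
\[
\scp{\psi_l}{[W,f(\cN)]\psi_k}=(f(k)-f(l))\scp{\psi_l}{W\psi_k}
=f[k,l]\,\scp{\psi_l}{[W,\cN]\psi_k}.
\]
The left-hand side vanishes for $k=l$. It also vanishes for $|k-l|>2$, since
each summand of $W$ commutes with all but at most two of the $q_j$. Inserting
\eqref{comm}, summing over $k,l$ and using $f[k,l]=f[l,k]$ gives \eqref{df}.
\end{proof}

\subsection{The Fluctuation Estimate}

For a family $(\phi_x)_{x\in\R^3}$ of vectors in $\cH$, we write
$\norm{\phi_x}_\rho=(\int\rho(x)\norm{\phi_x}^2dx)^{1/2}$.

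\begin{lemma}\label{lem:fluct}
For bounded $v$ and all $\phi\in\cH$,
\[
\norm{F_x\phi}_\rho\leq
b\norm\phi+2\kappa\norm{\cN^{1/2}\phi}+2a\norm{\cN\phi}.
\]
\end{lemma}

\begin{proof}
Let $v_x=v(x-\cdot)$ and $L_x=\Gamma(pv_xq)$. For a bounded real function $h$
on $\R^3$, define the particle and hole operators
\[
E_+(h)=\Gamma(qhq),\qquad E_-(h)=\tr(php)-\Gamma(php).
\]
Since $V(x)=\tr(pv_xp)$, we have
\begin{equation}\label{blocks}
F_x=E_+(v_x)-E_-(v_x)+L_x+L_x^* .
\end{equation}

\noindent\textbf{The diagonal blocks.}
Let $E$ be either $E_+$ or $E_-$. The map $E$ is linear, $E(h)$ commutes with
$\cN$, and $E(1)=\cN$. Moreover $E(h)\geq0$ for $h\geq0$; for $E_-$ this is
Lemma~\ref{lem:pauli}. Suppose that $h$ takes finitely many values $h_i$, on
sets $\Omega_i$ that partition $\R^3$. Then, by Cauchy--Schwarz,
\[
|\scp{\chi}{E(h)\phi_k}|^2
=\Big|\sum_i\scp{E(1_{\Omega_i})^{1/2}\chi}{h_iE(1_{\Omega_i})^{1/2}\phi_k}\Big|^2
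\leq\scp{\chi}{\cN\chi}\scp{\phi_k}{E(h^2)\phi_k}.
\]
By uniform approximation, the inequality holds for all bounded $h$. The vector
$\chi=E(h)\phi_k$ satisfies $\cN\chi=k\chi$, so
\begin{equation}\label{kadison}
\norm{E(h)\phi_k}^2\leq k\,\scp{\phi_k}{E(h^2)\phi_k}.
\end{equation}
We take $h=v_x$ and integrate against $\rho(x)\,dx$. Since
$\int\rho(x)v_x^2\,dx=v^2\star\rho\leq a^2$, the right-hand side becomes at
most $ka^2\scp{\phi_k}{E(1)\phi_k}=a^2k^2\norm{\phi_k}^2$. Summing over $k$
gives
\begin{equation}\label{diag}
\norm{E_\pm(v_x)\phi}_\rho\leq a\norm{\cN\phi}.
\end{equation}

\noindent\textbf{The off-diagonal blocks.}
Let $u(y)=(N\int|(q_1\phi)(y,Y)|^2dY)^{1/2}$, so that
$\norm u=\norm{\cN^{1/2}\phi}$. For normalized $\chi\in\cH$, \eqref{pauli} and
\eqref{kernel} give $N\int|(p_1\chi)(y,Y)|^2dY\leq\rho(y)$. By Cauchy--Schwarz
in $Y$,
\[
|\scp{\chi}{L_x\phi}|=N|\scp{p_1\chi}{v(x-x_1)q_1\phi}|
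\leq\int|v(x-y)|\sqrt{\rho(y)}\,u(y)\,dy .
\]
Thus $\sqrt{\rho(x)}\,\norm{L_x\phi}\leq(Ku)(x)$, and
\begin{equation}\label{L}
\norm{L_x\phi}_\rho\leq\kappa\norm{\cN^{1/2}\phi}.
\end{equation}
With $S=pv_xq$, Lemma~\ref{lem:pauli} gives
\[
L_xL_x^*-L_x^*L_x=\Gamma(SS^*)-\Gamma(S^*S)\leq\tr(SS^*)\leq(v^2\star\rho)(x).
\]
Hence $\norm{L_x^*\phi}_\rho^2\leq\norm{L_x\phi}_\rho^2+b^2\norm\phi^2$.
Together with \eqref{blocks}, \eqref{diag} and \eqref{L}, this proves the
lemma.
\end{proof}

\begin{lemma}\label{lem:W}
If $a<\infty$, then for all $\phi\in\cH$,
\[
\sqrt N\,\norm{W_1p_1\phi}\leq
2\big(b\norm\phi+\kappa\norm{\cN^{1/2}\phi}+a\norm{\cN\phi}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{F} and \eqref{W1}, $W_1(x,Y)=F_x(y,Y)-v(x-y)$ for every $y$.
Therefore
\begin{equation}\label{identity}
(W_1p_1\phi)(x,Y)=\int p(x,y)\,(F_x\phi)(y,Y)\,dy
-\int p(x,y)\,v(x-y)\,\phi(y,Y)\,dy .
\end{equation}
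For fixed $x$, both $F_x\phi$ and $\phi$ belong to $\cH$, so \eqref{pauli}
applies to both integrals. By \eqref{kernel}, their squared norms in $L^2(dY)$
are at most
\[
N^{-1}\rho(x)\norm{F_x\phi}^2\qquad\text{and}\qquad
N^{-1}\rho(x)\,(v^2\star\rho)(x)\norm\phi^2 .
\]
Integration over $x$ gives
$\sqrt N\norm{W_1p_1\phi}\leq\norm{F_x\phi}_\rho+b\norm\phi$, and
Lemma~\ref{lem:fluct} yields the claim.
\end{proof}

\subsection{Proof of the Theorems}

In both theorems we may assume that $\int_0^tC<\infty$. As $a\leq C$,
Lemma~\ref{lem:derivative} then applies on $[0,t]$. It suffices to show
$\partial_t\alpha\leq C(\alpha+\varepsilon)$ for the functional $\alpha$ in
question, with $\varepsilon=N^{-1}$ or $\varepsilon=N^{-\delta}$, respectively.
Indeed, $e^{-\int_0^tC}(\alpha(t)+\varepsilon)$ is then non-increasing, which
is the assertion.

\begin{proof}[Proof of Theorem~\ref{thm:n}]
Let $\alpha=\alpha_n$. Then $\norm{q_1\psi}^2=\alpha$,
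$\norm{\cN^{1/2}\psi}^2=N\alpha$ and $\norm{\cN\psi}^2\leq N^2\alpha$. By
\eqref{abk}, each of $\kappa$, $b$ and $\sqrt Na$ is at most $\sqrt D$. So
\eqref{dn} and Lemma~\ref{lem:W} give
\[
|\partial_t\alpha|\leq2\sqrt\alpha\,\norm{W_1p_1\psi}
\leq4\sqrt D\,\big(\sqrt{\alpha/N}+2\alpha\big)
\leq9\sqrt D\,\big(\alpha+N^{-1}\big),
\]
where we used $4\sqrt{\alpha/N}\leq\alpha+4/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
Let $M=N^\gamma\geq1$, $m=m^{(\gamma)}$ and
$\alpha=\alpha_m=\sum_km(k)\norm{\psi_k}^2$. We have $m(k)=k\omega_k$, where
$\omega_k=1/\max\{k,M\}$ is non-increasing. For $l<k$ this gives
$0\leq m(k)-m(l)\leq(k-l)\omega_k$. Hence, for all $k\neq l$,
\[
0\leq m[k,l]\leq\min\{\omega_k,\omega_l\}\leq\sqrt{\omega_k\omega_l}.
\]
Only terms with $k\leq4M$ contribute to \eqref{df}, because otherwise
$k,l\geq M$ and $m[k,l]=0$. For such terms, Lemma~\ref{lem:W} gives
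\begin{align*}
N\,m[k,l]\,|\scp{q_1\psi_l}{W_1p_1\psi_k}|
&\leq2\sqrt{l\omega_l}\,\norm{\psi_l}\;
\sqrt{\omega_k}\,\big(b+\kappa\sqrt k+ak\big)\norm{\psi_k}\\
&\leq2\sqrt{m(l)}\,\norm{\psi_l}\,
\Big(\frac{b}{\sqrt M}+\big(\kappa+2a\sqrt M\big)\sqrt{m(k)}\Big)\norm{\psi_k}.
\end{align*}
For each of the four values of $l-k$ we sum over $k$ by Cauchy--Schwarz. The
result is
\[
|\partial_t\alpha|\leq16\,\frac{b}{\sqrt M}\,\sqrt\alpha
+16\big(\kappa+2a\sqrt M\big)\alpha .
\]
By Assumption~\ref{ass} and \eqref{abk}, we have $\kappa\leq D_0$,
$a^2M\leq D_1$ and $b^2/M\leq D_2N^{-\delta}$. With
$2\sqrt{\alpha N^{-\delta}}\leq\alpha+N^{-\delta}$ we conclude that
\[
|\partial_t\alpha|\leq
\big(8\sqrt{D_2}+16D_0+32\sqrt{D_1}\big)\big(\alpha+N^{-\delta}\big).\qedhere
\]
\end{proof}

\section{Proof of Results for $-\Delta$ and Interactions $|x|^{-s}$}
\label{sec:application}

The hypotheses of the main theorems are checked essentially as in
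\cite[Chapter 7]{petrat}. We use the Lieb--Thirring inequality \cite{lt}
\[
\int\rho^{5/3}\leq c\sum_j\norm{\nabla\varphi_j}^2
\]
for orthonormal $\varphi_j\in H^1(\R^3)$. We also use Hardy's inequality
$\int|x|^{-2}|\varphi|^2\leq4\norm{\nabla\varphi}^2$ and Young's inequality
$\int(g\star\rho)\rho\leq\norm g_{5/4}\norm\rho_{5/3}^2$. In this section, $c$
denotes constants that depend only on the exponents.

\begin{proof}[Proof of Theorem~\ref{thm:s}]
Let $R=N^{1/3}A^{-1/2}$. Then
$\norm\rho_{5/3}\leq c(AN)^{3/5}=cNR^{-6/5}$. For $0<\sigma<\frac65$, the
function $g(x)=|x|^{-\sigma}1_{|x|<R}$ has $\norm g_{5/2}=cR^{6/5-\sigma}$ and
$\norm{g^2}_{5/4}=\norm g_{5/2}^2$. Since $|x|^{-\sigma}\leq R^{-\sigma}$ for
$|x|\geq R$, the inequalities of H\"older and Young give
\begin{equation}\label{conv}
|\cdot|^{-\sigma}\star\rho\leq cNR^{-\sigma}=cA^{\sigma/2}N^{1-\sigma/3},\qquad
\int\big(|\cdot|^{-2\sigma}\star\rho\big)\rho\leq cA^{\sigma}N^{2-2\sigma/3}.
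\end{equation}

(a) The first bound in \eqref{conv} with $\sigma=2s$ gives
$v^2\star\rho\leq cA^sN^{-1}$, so Theorem~\ref{thm:n} applies.

(b) With $\sigma=s$, \eqref{conv} gives \eqref{A0} and \eqref{A2} with
$D_0=cA^{s/2}$, $D_2=cA^s$ and $\delta_2=0$. By Hardy's inequality,
$v^2\star\rho\leq B(1+4A)N^{-1+2s/3}$, which gives \eqref{A1} for
$\gamma\leq1-\frac{2s}3$. So Theorem~\ref{thm:m} applies.
\end{proof}

\appendix
\section{Unbounded Interactions}\label{sec:appendix}

We keep the orbitals fixed, set $v^{[r]}=\max\{-r,\min\{v,r\}\}$, and let
$r\to\infty$. Note that $|v|\star\rho\leq\sqrt Na$ by Cauchy--Schwarz.

\medskip
\noindent\textbf{Lemma~\ref{lem:W}.}
Replacing $v$ by $v^{[r]}$ does not increase $a$, $b$ or $\kappa$. Moreover
$v^{[r]}\to v$ and $v^{[r]}\star\rho\to v\star\rho$ pointwise. The lemma for
$v$ thus follows from the bounded case by Fatou's lemma.

\medskip
\noindent\textbf{The meaning of $H$.}
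Let $H^{[r]}$ be the Hamiltonian with interaction $v^{[r]}$. The only property
of $H$ that we need is $H^{[r]}\to H$ in the strong resolvent sense. By
Trotter's theorem \cite[Theorem VIII.21]{rs}, it implies
$e^{-itH^{[r]}}\psi^0\to\psi^t$ for every $t$. The property holds for both
usual definitions of $H$.

Suppose first that the sum in \eqref{schr} is essentially self-adjoint on the
intersection of the domains of its terms. For $\chi$ in this intersection,
\[
\big((H^{[r]}\pm i)^{-1}-(H\pm i)^{-1}\big)(H\pm i)\chi
=(H^{[r]}\pm i)^{-1}(H-H^{[r]})\chi\longrightarrow0
\]
by dominated convergence, and the vectors $(H\pm i)\chi$ are dense.

Suppose next that $H$ is a densely defined form sum, where the free part is
bounded below and the interaction through $v_-=\max\{-v,0\}$ has relative form
bound less than one with respect to it. Truncating only the positive part of
$v$ gives forms that increase to the form of $H$. Truncating only the negative
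part gives forms that decrease to it. A monotone family of closed, uniformly
semibounded forms with a closed, densely defined limit converges in the strong
resolvent sense \cite[Theorems S.14 and S.16]{rs}. For large $\lambda$, the
operator $(H^{[r]}+\lambda)^{-1}$ lies between the resolvents of these two
families, so it also converges strongly to $(H+\lambda)^{-1}$.

\medskip
\noindent\textbf{Lemma~\ref{lem:derivative}.}
Its proof did not use the relation between $V$ and $v$. Hence \eqref{dn} and
\eqref{df} hold for $e^{-itH^{[r]}}\psi^0$ and the given orbitals, with $W_1$
replaced by
\[
W_1^{[r]}=\sum_{j=2}^Nv^{[r]}(x_1-x_j)-V(x_1).
\]
For each $x$, the Hilbert--Schmidt norm of $v(x-\cdot)\,p$ is at most $a$. Thus
$\norm{v(x_1-x_j)p_1}_{\mathrm{op}}\leq a$ for $j\geq2$. It follows that
$\norm{W_1^{[r]}p_1}_{\mathrm{op}}\leq2Na$ and that $W_1^{[r]}p_1\to W_1p_1$
strongly. We integrate \eqref{dn} and \eqref{df} in time and let $r\to\infty$
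by dominated convergence. This proves the lemma for $v$.

\end{document}
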